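# A short proof of singular continuous spectrum for sparse trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuer proved that the Laplacian on a sufficiently sparse spherically homogeneous tree has purely singular continuous spectrum in $(-2,2)$. The known proofs of singularity rest either on Pearson's analysis of sparse potentials or on the Breimesser–Pearson–Remling theory. We replace this input by one inequality, which follows from the Poisson formula for a bounded harmonic function. The resulting proof uses only textbook facts, and it treats bounded and unbounded branching together.

## 1. The theorem and its history

Let $0\le L_1<L_2<\cdots$ and $k_n\ge2$ be integers. Put $\kappa_j=k_n$ if $j=L_n$, and $\kappa_j=1$ otherwise. Let $\Gamma$ be the rooted tree in which every vertex at distance $j$ from the root has $\kappa_j$ children. Write
$$g_n=L_{n+1}-L_n,\qquad \alpha_n=k_1\cdots k_n,\qquad \alpha_0=1.$$
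Let $\Delta$ be the closure in $\ell^2(\Gamma)$ of the operator $(\Delta\psi)(x)=\sum_{y\sim x}\psi(y)$ on finitely supported functions.

**Theorem 1.** *Suppose that $g_n\to\infty$. Then $\Delta$ is self-adjoint, and the following hold.*

**(a)** *The essential spectrum of $\Delta$ contains $[-2,2]$.*

**(b)** *$\Delta$ has no absolutely continuous spectrum.*

**(c)** *If also*
$$\limsup_{n\to\infty}\,(g_n/\alpha_n)^{1/n}=\infty,\tag{1}$$
*then $\Delta$ has no eigenvalue in $(-2,2)$. Hence every spectral measure of $\Delta$ is purely singular continuous on $(-2,2)$.*

Breuer's main theorem [B1, Theorem 2.2] is the case of constant $k_n$, with each gap $g_n$ sufficiently large in terms of the earlier gaps. For constant $k_n$, condition (1) holds as soon as $g_n\ge n!$. So Theorem 1 contains Breuer's theorem, with an explicit threshold.

Theorem 1 also contains the singular continuity assertion of [B1, Theorem 4.1]. There $k_n\to\infty$ and $\limsup g_n/\alpha_n^{1+\varepsilon}>0$ for some $\varepsilon>0$, which imply (1) because $\alpha_n^{1/n}\to\infty$. Along the way we prove the decomposition theorem [B1, Theorem 2.4] in full. The other results of [B1], such as the multiplicity corollary and the Hausdorff dimension examples, are not treated here.

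### Known proofs

The proofs begin by reducing $\Delta$ to Jacobi matrices; see [AF, B1, GS]. Part (a) is routine, and part (c) follows from the short argument of Simon and Stolz [SS], as in [B2, §3]. The difficulty is singularity. For constant branching there are two known routes.

1. **Pearson's method.** This is Breuer's route, sketched in [B2, §3]. One introduces Prüfer variables and expresses the spectral measure through a limit of products of oscillating densities. One then applies Pearson's singularity theorem for such limits [P]. The gaps must grow rapidly.

2. **Remling's theorem.** Right limits of a bounded Jacobi matrix are reflectionless on the essential support of its absolutely continuous spectrum [R, Theorem 1.4]. Together with a uniqueness theorem for reflectionless matrices, this gives (b) for bounded $k_n$; see [R, Corollary 1.5] and Breuer and Frank [BF, Theorem 1]. This is the shortest deduction I know in the literature, but the work lies in the theorem cited. Its proof uses the value distribution theory of Breimesser and Pearson [BP]; see [R, §§2–3 and Appendix A]. Later versions, such as [BLY] and the 2026 paper [CF], also use that theory.

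Unbounded $k_n$ are handled by a separate argument in [B2, §3].

### What is new

The statement of Theorem 1 is essentially known from these works. The contribution is the proof of (b) in Section 3, and in particular the use of inequality (4).

From Breimesser and Pearson I borrow the idea of comparing the Weyl function with a constant and transporting the comparison by real Möbius maps. The new step is to put that comparison into a single bounded harmonic function. The Poisson formula then gives a bound at each nonreal energy that is independent of the site, and the limit along the branching sites is an explicit computation.

No Prüfer variables, oscillatory integrals, value distributions, partitions of the spectrum, right limits or uniqueness theorems are needed. As a by-product, Section 6 derives Remling's theorem from the same inequality.

### Standard facts used

Let $\mathbb C^+$ be the open upper half-plane. For a function $h$ on $\mathbb C^+$ and real $E$, write $h(E)=\lim_{\varepsilon\downarrow0}h(E+i\varepsilon)$. "Almost every" refers to Lebesgue measure. The Poisson integral of $\varphi\in L^\infty(\mathbb R)$ is
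$$P[\varphi](z)=\frac1\pi\int_{\mathbb R}\frac{\operatorname{Im}z}{|E-z|^2}\,\varphi(E)\,dE.$$
Besides basic operator theory, we use the following; see [G, Chapter I] and [T, Appendix B].

* **Fatou's theorem.** A bounded harmonic function on $\mathbb C^+$ has boundary values almost everywhere and is their Poisson integral. Conversely, $P[\varphi]$ has boundary values $\varphi$ almost everywhere.
* **Borel transforms.** If $\mu$ is a finite positive measure, then $m(z)=\int(x-z)^{-1}d\mu(x)$ has finite boundary values almost everywhere. The absolutely continuous part of $\mu$ has density $\pi^{-1}\operatorname{Im}m(E)$.

## 2. Cutting the tree into rays

Put $a_j=\sqrt{\kappa_j}$. Let $J^{(s)}$ be the Jacobi matrix on $\ell^2(\{s,s+1,\dots\})$ with zero diagonal and with $a_j$ in positions $(j,j+1)$ and $(j+1,j)$. It too is defined by closure from finitely supported vectors.

**Proposition 2.** *If $\liminf_j\kappa_j<\infty$, then $\Delta$ and all the $J^{(s)}$ are self-adjoint, and*
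$$\Delta\;\cong\;J^{(0)}\oplus\bigoplus_{n\ge1}\big(J^{(L_n+1)}\big)^{\oplus(\alpha_n-\alpha_{n-1})}.$$

The hypothesis holds when $g_n\to\infty$, and more generally for every tree that is "normal" in the sense of [B1]. The proof takes a Fourier transform on each level. Similar transforms are used for metric trees in [NS] and for the $p$-adic tree in [KRS].

*Proof.* Label the vertices of level $j$ by words $x=(x_0,\dots,x_{j-1})$ with $0\le x_i<\kappa_i$, so that children are obtained by appending a letter. The functions on level $j$ form the space $\mathbb C^{\kappa_0}\otimes\cdots\otimes\mathbb C^{\kappa_{j-1}}$. On finitely supported functions, $\Delta=D+D^*$, where $D\psi=\psi\otimes(1,\dots,1)$ maps each level to the next.

Let $F_j$ be the unitary discrete Fourier transform on $\mathbb C^{\kappa_j}$. It sends $(1,\dots,1)$ to $(a_j,0,\dots,0)$. The unitary $U=\bigoplus_jF_0\otimes\cdots\otimes F_{j-1}$ maps the finitely supported functions onto themselves, and
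$$UDU^{-1}\delta_x=a_j\,\delta_{(x,0)}\qquad\text{for $x$ in level $j$.}$$
Thus only the edges from $x$ to $(x,0)$ survive. They split the vertices into disjoint rays. One ray starts at the root, and one starts at each word whose last letter is nonzero. There are $\alpha_n-\alpha_{n-1}$ such words in level $L_n+1$, and none in other levels. On a ray starting in level $s$, the operator $U\Delta U^{-1}$ is $J^{(s)}$.

For self-adjointness, let $u\in\ell^2$ solve the difference equation $J^{(s)}u=\pm iu$. Multiplying by $\bar u_j$, summing and taking imaginary parts gives
$$\sum_{j=s}^N|u_j|^2=\pm a_N\operatorname{Im}(u_{N+1}\bar u_N).$$
The right side tends to zero along any subsequence on which $a_N$ is bounded. So $u=0$. ∎

From now on assume $g_n\to\infty$. By Proposition 2, it suffices to prove (b) and (c) for each $J^{(s)}$. Fix $s$.

## 3. Singularity: proof of (b)

The Weyl functions $m_j(z)=\langle\delta_j,(J^{(j)}-z)^{-1}\delta_j\rangle$ map $\mathbb C^+$ to $\mathbb C^+$. Since $\delta_s$ is cyclic for $J^{(s)}$, we must show that $\operatorname{Im}m_s(E)=0$ almost everywhere.

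The Schur complement formula gives $m_j=-1/(z+\kappa_jm_{j+1})$, that is,
$$m_{j+1}=\frac{-z-1/m_j}{\kappa_j}.\tag{2}$$
Fix a constant $c\in\mathbb C^+$. Run the same recursion from $c$, with $\bar z$ in place of $z$:
$$w_s=c,\qquad w_{j+1}=\frac{-\bar z-1/w_j}{\kappa_j}.\tag{3}$$
By induction, $w_j$ is a rational function of $\bar z$, and $w_j(z)\in\mathbb C^+$ whenever $\operatorname{Im}z\ge0$.

### Step 1. A bound independent of the site

For $\operatorname{Im}u\ge0$ and $\operatorname{Im}v>0$, put $\rho(u,v)=|u-v|/|u-\bar v|\in[0,1]$. Let $\varphi_c(E)=\rho(m_s(E),c)$.

**Lemma 3.** *For all $j\ge s$ and $z\in\mathbb C^+$,*
$$\left|\frac1{m_j(z)+i}-\frac1{w_j(z)+i}\right|\le P[\varphi_c](z).\tag{4}$$

*Proof.* The function inside the absolute value is a bounded holomorphic function minus a bounded antiholomorphic one. It is therefore the Poisson integral of its boundary values. So it suffices to bound their modulus by $\varphi_c(E)$ almost everywhere.

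For almost every real $E$, all the $m_j(E)$ are finite, and hence nonzero by (2). At such an $E$, recursions (2) and (3) apply the same maps. These maps preserve $\rho$, since $u\mapsto-1/u$, real translations and positive dilations do. Thus $u=m_j(E)$ and $v=w_j(E)$ satisfy $\rho(u,v)=\varphi_c(E)$. By Cauchy–Schwarz,
$$|u-\bar v|\le|u|+|v|\le\sqrt{|u|^2+1}\,\sqrt{1+|v|^2}\le|u+i|\,|v+i|.$$
Therefore
$$\left|\frac1{u+i}-\frac1{v+i}\right|=\frac{|u-v|}{|u+i|\,|v+i|}\le\rho(u,v)=\varphi_c(E).\qquad∎$$

### Step 2. Let the site tend to infinity

Fix $z\in\mathbb C^+$ and consider the map $f(u)=-1/(z+u)$ of $\mathbb C^+$ into itself. Its fixed points are the nonreal numbers $\zeta$ and $1/\zeta$ determined by $\zeta+1/\zeta=-z$. Choose $\zeta=\zeta(z)\in\mathbb C^+$. Then $|\zeta|<1$, because $\operatorname{Im}z=(|\zeta|^{-2}-1)\operatorname{Im}\zeta$. Direct calculation gives
$$\frac{f(u)-\zeta}{f(u)-1/\zeta}=\zeta^2\,\frac{u-\zeta}{u-1/\zeta}.$$
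The last fraction is bounded on $\mathbb C^+$, since $1/\zeta$ lies in the lower half-plane. Hence the iterates $f^N$ converge to $\zeta$ uniformly on $\mathbb C^+$.

Put $y_j=1/\bar w_j\in\mathbb C^+$. Recursions (2) and (3) read $m_j=f(\kappa_jm_{j+1})$ and $y_{j+1}=\kappa_jf(y_j)$. Since $\kappa_j=1$ between branchings, as $n\to\infty$ we have
$$m_{L_n+1}=f^{\,g_n-1}(m_{L_{n+1}})\to\zeta,\qquad \frac{y_{L_n+1}}{k_n}=f^{\,g_{n-1}}(y_{L_{n-1}+1})\to\zeta.$$
Fix a subsequence along which $1/k_n$ converges to some $t\in[0,\frac12]$. (For $k_n\equiv k$, simply $t=1/k$.) Along it, $w_{L_n+1}\to t/\bar\zeta$. Taking $j=L_n+1$ in (4) gives
$$\left|\frac1{\zeta(z)+i}-\frac1{t/\overline{\zeta(z)}+i}\right|\le P[\varphi_c](z)\qquad\text{for all }z,c\in\mathbb C^+.\tag{5}$$

### Step 3. Let the energy become real

The function $\zeta(z)=\frac12(-z+\sqrt{z^2-4})$ extends continuously to $\mathbb R$ and has no zeros. It has modulus $1$ on $[-2,2]$ and is real on the rest of $\mathbb R$.

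Take boundary values in (5). For almost every $E$, simultaneously for all $c$ in a countable dense subset of $\mathbb C^+$, we get
$$\left|\frac1{\zeta(E)+i}-\frac1{t/\overline{\zeta(E)}+i}\right|\le\rho(m_s(E),c).$$
If $\operatorname{Im}m_s(E)>0$ at such an $E$, let $c\to m_s(E)$. The right side tends to zero, so $|\zeta(E)|^2=t$. Since $t<1$, this forces $\zeta(E)=\pm\sqrt t$, which leaves at most two values of $E=-\zeta-1/\zeta$. Hence $\operatorname{Im}m_s(E)=0$ almost everywhere. ∎

## 4. Proofs of (a) and (c)

**Proof of (a).** Let $E=2\cos\theta$ with $\theta$ real. For large $n$, choose a path in $\Gamma$ with one vertex in each level $j=L_n+1,\dots,L_{n+1}-1$. All its vertices have degree two. Let $\psi_n$ equal $e^{ij\theta}$ at the vertex of the path in level $j$, and zero off the path.

Then $\|\psi_n\|^2=g_n-1\to\infty$. Only the two ends of the path contribute to $(\Delta-E)\psi_n$, and $\|(\Delta-E)\psi_n\|=2$. The $\psi_n$ have disjoint supports, so $E$ lies in the essential spectrum by Weyl's criterion. ∎

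**Proof of (c).** This is the argument of Simon and Stolz [SS]. Let $|E|<2$, and suppose that $J^{(s)}u=Eu$ with $0\ne u\in\ell^2$. We may take $u$ real. Put $v_s=(u_s,0)$ and $v_j=(u_j,a_{j-1}u_{j-1})$ for $j>s$. Then
$$v_{j+1}=\begin{pmatrix}1/a_j&0\\0&a_j\end{pmatrix}Av_j,\qquad A=\begin{pmatrix}E&-1\\1&0\end{pmatrix},$$
and in particular $v_s\ne0$.

The matrix $A$ preserves the quadratic form $Q(x,y)=x^2-Exy+y^2$. With $\eta=1-|E|/2>0$, we have $\eta|v|^2\le Q(v)\le2|v|^2$. So $Q(v_{j+1})=Q(v_j)$ when $\kappa_j=1$, while for $j=L_n$,
$$Q(v_{j+1})\ge\frac{\eta}{k_n}|Av_j|^2\ge\frac{\eta}{2k_n}\,Q(v_j).\tag{6}$$
For large $n$, it follows that $Q(v_j)\ge(\eta/2)^n\alpha_n^{-1}Q(v_s)$ when $L_n+2\le j\le L_{n+1}$. For these $j$ we have $v_j=(u_j,u_{j-1})$. Summing over them gives
$$4\|u\|^2\ge(g_n-1)\,(\eta/2)^n\,\alpha_n^{-1}\,Q(v_s).$$
By (1), the right side is unbounded in $n$, a contradiction. ∎

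This completes the proof of Theorem 1.

## 5. The other Laplacian

Breuer notes that his results also hold for $\tilde\Delta=\Delta-\deg$, with the spectral interval shifted by $-2$. Our proof covers this case too. The operator $\tilde\Delta+2$ is $\Delta$ plus the radial potential given by $b_0=2-\kappa_0$ and $b_j=1-\kappa_j$ for $j\ge1$. The changes are as follows.

* **Decomposition.** The potential commutes with $U$, so it adds the real diagonal $b_j$ to each $J^{(s)}$. The self-adjointness argument is unchanged.
* **Part (a).** The potential vanishes on the support of $\psi_n$, so nothing changes.
* **Part (b).** Add $b_j$ to the numerators in (2) and (3). Lemma 3 and its proof are unchanged. Step 2 gives $m_{L_n+1}\to\zeta$ and $k_nw_{L_n+1}-b_{L_n}\to1/\bar\zeta$. So Step 3 ends with the equation $\zeta=t-1+t/\bar\zeta$. For $|E|<2$, taking imaginary parts gives $t=1$, which is false. For other $E$, the number $\zeta$ is real, and the equation has at most two solutions.
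* **Part (c).** The matrix taking $v_j$ to $v_{j+1}$ is now $\begin{pmatrix}(E-b_j)/a_j&-1/a_j\\a_j&0\end{pmatrix}$. It has determinant $1$, so it has the same norm as its inverse. At $j=L_n$, its squared norm is at most $((k_n+1)^2+1)/k_n+k_n\le4k_n$. Hence $Q(v_{j+1})\ge\eta\,Q(v_j)/(8k_n)$, which serves in place of (6). The step at the root affects only a constant factor.

## 6. By-product: Remling's theorem

This section is not needed for Theorem 1. Consider any half-line Jacobi matrix with $C^{-1}\le a_j\le C$ and $|b_j|\le C$ for $j\ge0$, and put $\kappa_j=a_j^2$. Lemma 3 did not use sparseness, so it holds with $s=0$ and with $b_j$ added to the numerators in (2) and (3).

Suppose that $n_l\to\infty$ and that $(a_{n_l+j},b_{n_l+j})\to(a'_j,b'_j)$ for every $j\in\mathbb Z$. Let $m_+$ and $m_-$ be the Weyl functions of the limit matrix restricted to $\{j\ge0\}$ and $\{j\le-1\}$, taken at the sites $0$ and $-1$.

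The recursions are now
$$m_j=\frac{-1}{z-b_j+\kappa_jm_{j+1}},\qquad y_{j+1}=\frac{-\kappa_j}{z-b_j+y_j}.$$
Each step is a self-map of $\mathbb C^+$ that is bounded by $C^2/\operatorname{Im}z$ and has Lipschitz constant at most $C^2/(\operatorname{Im}z)^2$. The same recursions with primed coefficients generate $m_+$ and $(a'_{-1})^2m_-$. For $\operatorname{Im}z>C$ the steps are uniform contractions, so
$$m_{n_l}\to m_+,\qquad y_{n_l}\to(a'_{-1})^2m_-.$$
Vitali's theorem extends both limits to all $z\in\mathbb C^+$.

Pass to the limit in (4), take boundary values, and let $c\to m_0(E)$ as in Step 3. The result is
$$(a'_{-1})^2\,m_+(E)\,\overline{m_-(E)}=1\qquad\text{for almost every $E$ with }\operatorname{Im}m_0(E)>0.$$
This is the reflectionless property of [R, Theorem 1.4], in our normalization of $m_\pm$.

## References

[AF] C. Allard and R. Froese, *A Mourre estimate for a Schrödinger operator on a binary tree*, Rev. Math. Phys. 12 (2000), 1655–1667.

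[B1] J. Breuer, *Singular continuous spectrum for the Laplacian on certain sparse trees*, Comm. Math. Phys. 269 (2007), 851–857.

[B2] J. Breuer, *Singular continuous and dense point spectrum for sparse trees with finite dimensions*, arXiv:math/0608159.

[BF] J. Breuer and R. L. Frank, *Singular spectrum for radial trees*, Rev. Math. Phys. 21 (2009), 929–945.

[BLY] R. Bessonov, M. Lukić and P. Yuditskii, *Reflectionless canonical systems, I. Arov gauge and right limits*, arXiv:2011.05261.

[BP] S. V. Breimesser and D. B. Pearson, *Asymptotic value distribution for solutions of the Schrödinger equation*, Math. Phys. Anal. Geom. 3 (2000), 385–403.

[CF] S. L. Carvalho and D. C. P. Freitas, *The Oracle Theorem for matrix-valued Jacobi operators*, arXiv:2607.03507.

[G] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[GS] S. Golénia and C. Schumacher, *The problem of deficiency indices for discrete Schrödinger operators on locally finite graphs*, arXiv:1005.0165.

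[KRS] S. Klimek, S. Rathnayake and K. Sakai, *A note on spectral properties of the $p$-adic tree*, arXiv:1503.03053.

[NS] K. Naimark and M. Solomyak, *Eigenvalue estimates for the weighted Laplacian on metric trees*, Proc. London Math. Soc. 80 (2000), 690–724.

[P] D. B. Pearson, *Singular continuous measures in scattering theory*, Comm. Math. Phys. 60 (1978), 13–36.

[R] C. Remling, *The absolutely continuous spectrum of Jacobi matrices*, Ann. of Math. 174 (2011), 125–171.

[SS] B. Simon and G. Stolz, *Operators with singular continuous spectrum, V. Sparse potentials*, Proc. Amer. Math. Soc. 124 (1996), 2073–2080.

[T] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, Amer. Math. Soc., 2000.
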